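# Subgame-perfect equilibria in mean-payoff games: hardness for two players and a tight approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold problem for subgame-perfect equilibria (SPEs) in mean-payoff games is known to be NP-complete when the number of players is unbounded. We show that even the existence of an SPE is NP-complete with two players and rewards 0 and 1. We then show that a small slack in the equilibrium condition makes the problem much easier. For a fixed number of players there is a fully polynomial approximation scheme. For any number of players there is a quasi-polynomial scheme for existence and for lower thresholds. Under the Exponential Time Hypothesis, its running time $L^{O(\log L)}$ is optimal up to the constant in the exponent.

## 1. Introduction

A *mean-payoff game* has players $1,\dots,k$, a finite directed graph $(V,E)$ without dead ends, an initial vertex $v_0$, a partition $V=V_1\cup\dots\cup V_k$, and rewards $r:E\to\mathbb Q^k$. The owner of the current vertex chooses the next edge. A *play* $\rho$ is an infinite path, and it pays player $i$
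$$\mu_i(\rho)=\liminf_{n\to\infty}\frac1n\sum_{j<n}r_i(\rho_j\rho_{j+1}).$$
Strategies are pure and have unrestricted memory. A strategy profile is an *$\varepsilon$-SPE* if, after every history, no player can gain more than $\varepsilon$ by changing his strategy. An *SPE* is a $0$-SPE.

The *threshold problem* asks whether some $\varepsilon$-SPE has its payoff vector in a given box $[x,y]$. The *existence problem* asks whether the game has an SPE. We write $L$ for the input length.

### Previous results

Brice, Raskin and van den Bogaard [1] proved that the threshold problem is in 2EXPTIME and is NP-hard. In [2] they proved that the threshold and existence problems are NP-complete. This remains the state of the art; see the thesis [4] and the overview in [5]. The latter also proves NP-completeness of the threshold problem for weak SPEs.

The reduction in [1] uses one player for each variable of a formula. For Nash equilibria, the threshold problem is also NP-complete, but it is polynomial for a fixed number of players and bounded integer rewards [6]. To my knowledge, the complexity for SPEs was not known for any fixed $k\ge2$, and no approximation scheme was known. The algorithms for $\varepsilon$-SPEs in [1, 2] solve an exact NP-hard problem in which $\varepsilon$ is part of the input.

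### New results

**Theorem A.** *The existence problem and the threshold problem are NP-complete for two-player games with rewards in $\{0,1\}$.*

With one player, an SPE always exists and pays the largest mean of a reachable cycle. So two is the least number of players for which hardness can be expected.

For approximation we scale the rewards into $[0,1]$. Given rationals $\varepsilon\ge0$ and $\delta\in(0,1]$, the *gap problem* requires the answer

- *yes* if some $\varepsilon$-SPE has its payoff in $[x,y]$;
- *no* if no $(\varepsilon+\delta)$-SPE has its payoff in $[x,y]$.

The thresholds are not relaxed. Let $\nu=\max(1,|\{j:y_j<1\}|)$.

**Theorem B.** *The gap problem can be solved deterministically in each of the following time bounds:*

1. $(2/\delta)^{O(k)}L^{O(1)}$;
2. $L^{O(\nu\log(2k)/\delta^2)}$.

For fixed $k$, the first bound is polynomial in $L$ and $1/\delta$. For fixed $\delta$, the second is $L^{O(\log L)}$ for any number of players, arbitrary lower thresholds and boundedly many upper thresholds.

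The Exponential Time Hypothesis (ETH) implies that 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$.

**Theorem C.** *Fix a rational $\delta\in(0,1/2)$, and consider games with rewards in $[0,1]$.*

1. *Under ETH, no algorithm running in time $L^{o(\log L)}$ distinguishes games that have an SPE from games that have no $\delta$-SPE.*
2. *If $\nu$ is unbounded, the gap problem with $\varepsilon=0$ is NP-hard. Under ETH it cannot be solved in time $2^{o(k)}L^{O(1)}$.*

Thus, for fixed $\delta<1/2$, the dependence on $k$ in B.1 and on $L$ in B.2 is optimal under ETH, and $\nu$ cannot be dropped. Also, the least $\varepsilon$ admitting an $\varepsilon$-SPE has polynomial bit size [3]. By Theorem A, a running time polynomial in $L$ and $\log(1/\delta)$ is therefore impossible for two players unless P = NP.

## 2. Preliminaries

Payoffs do not depend on finite prefixes. For a profile $\sigma$, the *continuation* after a history ending in $v$ is the play from $v$ that $\sigma$ then produces. We call it a *$\sigma$-play from $v$*. Suffixes of $\sigma$-plays are $\sigma$-plays. Vector inequalities are coordinatewise, and subtracting a scalar from a vector or function subtracts it from each entry.

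We use NP membership from [2] and the following three results.

**(F1)** [7] In a strongly connected graph, let $Q$ be the convex hull of the mean reward vectors of the simple cycles. The payoff vectors of plays are exactly the coordinatewise minima of nonempty finite subsets of $Q$.

**(F2)** [6] One can decide in polynomial time whether a graph with rational reward vectors has a play from a given vertex with payoff in a given box. The dimension is part of the input.

**(F3)** [8, 9] In a two-player zero-sum mean-payoff game, every vertex has a value. Max can ensure that the lower limit of the average weight is at least this value, and Min can ensure that the upper limit is at most this value. For integer weights in $[0,W]$, the values are computable in time polynomial in $W$ and the size of the graph.

The next lemma turns a threshold into an existence question. It uses the game without SPEs of Solan and Vieille [10].

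**Lemma 1.** *Let $G$ have rewards in $[0,1]$, and let $0\le\delta<\kappa\le1/2$. Suppose every $\delta$-SPE of $G$ pays player 1 at least $2\kappa$ and player 2 at least $\kappa$. Form $G^+$ by adding an initial vertex $a\in V_1$, a vertex $b\in V_2$ and a sink, as follows.*

- *From $a$, one moves to $b$ or to the sink. The sink pays $(\kappa,0)$ to players 1 and 2.*
- *From $b$, one moves to $a$ or to the initial vertex of $G$.*
- *The edges $ab$ and $ba$ pay $(0,1)$. All other new rewards are $0$.*

*If $G$ has an SPE giving player 2 payoff $1$, then $G^+$ has an SPE. If $G^+$ has a $\delta$-SPE, then $G$ has a $\delta$-SPE giving player 2 at least $1-\delta$.*

*Proof.* For the first claim, move from $a$ to $b$, move from $b$ into $G$, and then play the given SPE. Player 2 gets the maximum payoff. Player 1 gets at least $2\kappa$, so he does not gain by moving to the sink. Deviations inside $G$ are unprofitable.

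Now let $\sigma$ be a $\delta$-SPE of $G^+$. After each entry into $G$, it induces a $\delta$-SPE of $G$. No $\sigma$-play stays in $\{a,b\}$, since player 1 would gain $\kappa>\delta$ by moving to the sink.

Every $\sigma$-play from $b$ pays player 2 at least $\kappa-\delta>0$, so it avoids the sink. It therefore enters $G$ and pays player 1 at least $2\kappa$. Consequently $\sigma$ never moves from $a$ to the sink, as player 1 would gain at least $\kappa$ by moving to $b$.

Player 2 can thus obtain $1$ by always returning to $a$. So every $\sigma$-play from $b$ pays him at least $1-\delta$, and such a play enters $G$. ∎

## 3. Two players: proof of Theorem A

We encode a truth assignment in one real number, so that satisfiability becomes an inequality $F(x)\le x$ for a monotone circuit $F$. We then build a game in which the worst credible punishments evaluate this circuit, with its output fed back to its input.

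### 3.1 A monotone inequality

Let $\Phi$ be a CNF formula in variables $X_1,\dots,X_n$, with at least one clause and no empty clause. Let $\eta>0$ and $c_j=2^{n-j}\eta$. Define nondecreasing functions of a real variable $x$ by
$$P_1=2x,\qquad N_1=0,$$
$$P_{j+1}=\max(P_j,N_j)-c_j,\qquad N_{j+1}=\min(P_j,N_j)+c_j\qquad(1\le j<n).$$
Put $Q_{X_j}=N_j$ and $Q_{\neg X_j}=P_j$, and let
$$F(x)=\eta+\max_{C\text{ clause}}\ \min_{\ell\in C}Q_\ell(x).$$

**Lemma 2.** *If $F(x)\le x$ for some real $x$, then $\Phi$ is satisfiable. If $\Phi$ is satisfiable, then $F(x)\le x$ for some $x\in\eta\mathbb Z$ with $|x|<2^n\eta$.*

*Proof.* Consider the tent-map iteration $y_1=x$, $y_{j+1}=|y_j|-c_j$. By induction,
$$P_j=x+y_j,\qquad N_j=x-y_j.$$
So $F(x)\le x$ holds exactly when every clause contains a literal $X_j$ with $y_j\ge\eta$ or a literal $\neg X_j$ with $y_j\le-\eta$. In that case the signs of the $y_j$ give a satisfying assignment.

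Conversely, let $s\in\{\pm1\}^n$ be a satisfying assignment, with $+1$ meaning true. Define backwards $y_n=s_n\eta$ and $y_j=s_j(y_{j+1}+c_j)$. We claim that $\eta\le s_jy_j\le2c_j-\eta$. This holds for $j=n$. If it holds for $j+1$, then $|y_{j+1}|\le c_j-\eta$, which gives it for $j$. Hence $y_{j+1}=|y_j|-c_j$, and $x=y_1$ has the required properties. ∎

### 3.2 A circuit with small constants

Let $m_1,\dots,m_n$ be the first $n$ primes, which are polynomially bounded in $n$. Set
$$\eta=\frac1{m_1\cdots m_n}\le2^{-n},\qquad R=n+3.$$
If $|x|\le1$, then all $|y_j|\le1$, and so $P_j,N_j\in[-2,2]$.

Each constant $c$ added in the definition of $F$ lies in $\eta\mathbb Z\cap[-1,1]$. By the Chinese remainder theorem,
$$c=\frac{a_1}{m_1}+\dots+\frac{a_n}{m_n}+a_0$$
for efficiently computable integers with $0\le a_j<m_j$ for $j\ge1$ and $|a_0|\le n+1$. We add these terms one at a time, in this order. For $|x|\le1$, all intermediate values lie in $[-R,R]$.

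Insert identity gates to make the circuit layered, and identify its output with its input. In polynomial time we obtain a circuit of the following form.

- The layers are indexed modulo $D$, where $D$ is a multiple of $6$. Layer $0$ consists of one gate $g_0$.
- A gate $g$ in layer $l$ has a nonempty family $\mathcal C_g$ of nonempty sets of gates in layer $l-1$.
- It also has a map $\varphi_g(s)=as+b$. Here $a\in\{0,1,2\}$, $|b|\le R$, and $b$ has denominator at most $m_n$.

The circuit is evaluated by $\mathrm{val}_{g_0}(x)=x$ and
$$\mathrm{in}_g(x)=\max_{C\in\mathcal C_g}\min_{h\in C}\mathrm{val}_h(x),\qquad \mathrm{val}_g(x)=\varphi_g(\mathrm{in}_g(x))\quad\text{for }g\ne g_0.$$
Then $F(x)=\varphi_{g_0}(\mathrm{in}_{g_0}(x))$. Each $\mathrm{val}_g$ is nondecreasing, and $|\mathrm{val}_g(x)|\le R$ when $|x|\le1$.

### 3.3 The game

Let $B=3R$ and $H=11B$. For now, rewards lie in $[0,H]$.

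**Terminals.** For $A\le A'$ in $[0,H]^2$, the *terminal* $[A,A']$ has two vertices, one for each player. Each vertex has a loop with reward $A$ and an edge to the other vertex with reward $A'$. The terminal is entered at the vertex of player 1.

A play in the terminal pays $A+\theta(A'-A)$, where $\theta$ is the lower limit of the frequency of non-loop edges. So the attainable payoffs are exactly the points of the segment $[A,A']$. We allow $A=A'$.

**Bands.** Put $\beta_l=3B\,(1+(l\bmod3))$ and $I_l=[\beta_l-B,\beta_l+B]$. The bands $I_l$ cycle through the disjoint intervals
$$[2B,4B],\qquad[5B,7B],\qquad[8B,10B].$$

**Gates.** Let $g$ be a gate in layer $l$. Its *output player* $q$ is player $1+(l\bmod2)$, and its *input player* $p$ is the other player. When discussing $g$, the notation $\langle s,s'\rangle$ means payoff $s$ for $p$ and $s'$ for $q$. The gate has four terminals:
$$K_g=\{\langle\beta_{l-1}-B,\ \beta_l+B\rangle\},\qquad O_g=\{\langle0,\ \beta_l-B\rangle\},$$
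$$Z_g=\{\langle s,0\rangle:0\le s\le H\},\qquad S_g=\{\langle\beta_{l-1}+s,\ \beta_l+\varphi_g(s)\rangle:|s|\le R\}.$$
In $K_g$ and $S_g$, the payoff of $p$ lies in $I_{l-1}$ and the payoff of $q$ lies in $I_l$. The gate also has the following vertices.

| Vertex | Owner | Successors |
|---|---|---|
| $e_g$ | $p$ | $K_g$, $f_g$ |
| $f_g$ | $q$ | $O_g$, $v_g$ |
| $v_g$ | $p$ | $Z_g$, $S_g$, and $w_{g,C}$ for $C\in\mathcal C_g$ |
| $w_{g,C}$ | $q$ | $e_h$ for $h\in C$ |

The initial vertex $d$ belongs to player 1. Its successors are $e_{g_0}$ and a one-point terminal $Y$, which pays $\beta_0+1$ to player 1 and $H$ to player 2.

The vertices outside terminals form the *core*. All edges outside terminals have reward $(0,0)$. Call this game $G_\Phi$.

The idea is as follows. To punish $q$ from $e_g$, the play must go to $S_g$. There it must offer $p$ as much as he can secure by moving on to the input gates. The segment $S_g$ converts this demand of $p$ into a payoff for $q$. The exits $K_g$ and $O_g$ prevent punishments that use the terminals of other gates.

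### 3.4 From an assignment to an SPE

**Lemma 3.** *If $\Phi$ is satisfiable, then $G_\Phi$ has an SPE giving player 2 payoff $H$.*

*Proof.* By Lemma 2, choose $x\in[-1,1]$ with $F(x)\le x$. Put $t_g=\mathrm{in}_g(x)\in[-R,R]$ and $z_g=\varphi_g(t_g)\in[-B,B]$. Then $z_g\le\mathrm{val}_g(x)$ for every gate, including $g_0$. Hence every $C\in\mathcal C_g$ contains a gate $h$ with $z_h\le t_g$.

Set $\lambda(d)=\beta_0+1$. For $g$ in layer $l$, set
$$\lambda(e_g)=\beta_{l-1}-B,\quad\lambda(f_g)=\beta_l-B,\quad\lambda(v_g)=\beta_{l-1}+t_g,\quad\lambda(w_{g,C})=\beta_{l-2}-B.$$
A *plan* is a play that ends in a terminal and pays the owner of each core vertex $v$ on it at least $\lambda(v)$. For example, let $\pi_g$ follow $e_gf_gv_g$ and then realise the point of $S_g$ with $s=t_g$. This is a plan.

To each edge $vw$ with $v$ in the core, we assign a plan from $w$ that pays the owner of $v$ at most $\lambda(v)$. The edges into $Y$, $K_g$ and $O_g$ give him exactly $\lambda(v)$. The other edges are treated as follows.

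| Edge $vw$ | Plan from $w$ | Payoff to the owner of $v$ |
|---|---|---|
| $d\to e_{g_0}$ | $\pi_{g_0}$ | $\beta_0+F(x)$ |
| $e_g\to f_g$ | go to $O_g$ | $0$ |
| $f_g\to v_g$ | go to $Z_g$ and realise $\langle H,0\rangle$ | $0$ |
| $v_g\to Z_g$ | realise $\langle0,0\rangle$ | $0$ |
| $v_g\to S_g$ | realise the point with $s=t_g$ | $\beta_{l-1}+t_g$ |
| $v_g\to w_{g,C}$ | $w_{g,C}\,\pi_h$, where $h\in C$ and $z_h\le t_g$ | $\beta_{l-1}+z_h$ |
| $w_{g,C}\to e_h$ | go to $K_h$ | $\beta_{l-2}-B$ |

Each listed play is a plan. In the sixth row, the owner of $w_{g,C}$ is the input player of $h$, and he receives $\beta_{l-2}+t_h\ge\lambda(w_{g,C})$.

We use a simple penal code in the style of Abreu [11]. The players start with the plan that goes from $d$ to $Y$. After a deviation at a core vertex, they switch to the plan assigned to the edge just taken. After a deviation inside a terminal, both take their loops forever.

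Consider a unilateral deviation after any history. If the resulting play stays in the core, it pays $0$ and is unprofitable. Otherwise there are finitely many deviations in the core. A deviation at $v$ replaces a plan paying the deviator at least $\lambda(v)$ by one paying him at most $\lambda(v)$. Finally, once there has been a deviation inside a terminal $[A,A']$, the other player always loops. The payoff is then $A$, the least payoff of that terminal. So the profile is an SPE. ∎

### 3.5 From an SPE to an assignment

**Lemma 4.** *Every SPE of $G_\Phi$ pays both players at least $2B$. If some SPE gives player 2 payoff $H$, then $\Phi$ is satisfiable.*

*Proof.* Let $\sigma$ be an SPE. Let $g$ be a gate in layer $l$, with input player $p$ and output player $q$. Let $\rho$ be a $\sigma$-play from $e_g$.

*Step 1: lower bounds.* Player $p$ can move to $K_g$. The play either goes to $K_g$ or visits $f_g$, where $q$ can move to $O_g$. Therefore
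$$\mu_p(\rho)\ge\beta_{l-1}-B,\qquad\mu_q(\rho)\ge\beta_l-B.\tag{1}$$
Both bounds are at least $2B$. Since $Y$ also pays both players at least $2B$, the first claim follows.

By (1), $\rho$ does not stay in the core or end in a terminal of type $O$ or $Z$. It thus visits entry vertices $e_h$ in layers $l,l-1,\dots,l-j$ for some $j\ge0$, and ends in the terminal $K$ or $S$ of the last gate visited. In particular, its two payoffs lie in different bands.

*Step 2: if $\mu_q(\rho)<\beta_l+B$, then $\rho$ goes directly to $S_g$.*

Suppose $j\ge5$. Then $\rho$ visits entry vertices in layers congruent to $2$ and to $5$ modulo $6$. These layers have different output players. Applying (1) to the corresponding suffixes shows that both payoffs are at least $8B$. This is impossible, since they lie in different bands.

Suppose $1\le j\le4$. Player $q$ is the output player of the last gate if $j$ is even, and its input player if $j$ is odd. So $\mu_q(\rho)\in I_{l-2}\cup I_{l-4}$. This set is disjoint from $I_l$, whereas (1) and the assumption give $\mu_q(\rho)\in I_l$.

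Hence $j=0$. Since $K_g$ pays $q$ exactly $\beta_l+B$, the play goes to $S_g$.

*Step 3: the gate inequality.* For each gate $g$, define
$$z_g=\inf\big(\{B\}\cup\{\mu_q(\rho)-\beta_l:\rho\text{ is a }\sigma\text{-play from }e_g\}\big),\qquad t_g=\max_{C\in\mathcal C_g}\min_{h\in C}z_h.$$
These numbers lie in $[-B,B]$. We claim that
$$z_g\ge\min\big(B,\varphi_g(t_g)\big).\tag{2}$$

Let $\rho$ be a $\sigma$-play from $e_g$ with $\mu_q(\rho)<\beta_l+B$. By Step 2, it visits $v_g$ and pays $\langle\beta_{l-1}+s,\ \beta_l+\varphi_g(s)\rangle$ for some $s$.

At $v_g$, player $p$ can move to any $w_{g,C}$. The profile then moves to some $e_h$ with $h\in C$. Since $p$ is the output player of $h$, he receives at least $\beta_{l-1}+z_h$. So $s\ge\min_{h\in C}z_h$ for every $C$, that is, $s\ge t_g$. As $\varphi_g$ is nondecreasing, (2) follows.

*Step 4: closing the loop.* Suppose $\sigma$ gives player 2 payoff $H$. By Step 1, $\sigma$-plays from $e_{g_0}$ pay at most $10B$, so the outcome goes to $Y$. Player 1 does not gain by moving to $e_{g_0}$ instead. Hence $x:=z_{g_0}\le1$.

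For every gate, $\mathrm{val}_g(x)\le\mathrm{val}_g(1)\le R<B$. Induction over the layers $1,\dots,D-1$, using (2), therefore gives $z_g\ge\mathrm{val}_g(x)$. Applying (2) to $g_0$ gives $x\ge\min(B,F(x))$. Since $x<B$, we get $F(x)\le x$. By Lemma 2, $\Phi$ is satisfiable. ∎

### 3.6 End of the proof

Divide all rewards by $H$, and apply Lemma 1 with $\delta=0$ and $\kappa=1/11$. By Lemmas 3 and 4, $G_\Phi^+$ has an SPE if and only if $\Phi$ is satisfiable.

Rewards other than $0$ and $1$ occur only in terminals and in the new sink. Within each of these components, the rewards have a common denominator $M\le Hm_n$. Replace each edge $e$ of the component by a path of $M$ edges. Exactly $Mr_i(e)$ of them give player $i$ reward $1$, and the others give him $0$.

All edges of a component are stretched by the same factor, so payoffs are unchanged. The new vertices offer no choices, so SPEs are preserved in both directions. Since $Hm_n$ is polynomial in $n$, the reduction runs in polynomial time.

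Thus existence is NP-hard. It is a special case of the threshold problem, which is in NP by [2]. This proves Theorem A. ∎

**Weak SPEs.** Lemma 4 uses only deviations at a single history, so it also holds for weak SPEs. Every SPE is a weak SPE. Using $G_\Phi$ without Lemma 1, we conclude that the NP-completeness result of [5] also holds for two players and rewards in $\{0,1\}$.

**Max-closed constraints.** Bodirsky and Mamino [18, 19] ask whether max-closed, or equivalently min-closed, semilinear constraints can be solved in polynomial time. Lemma 2 shows that they cannot unless P = NP. The relations
$$y\ge0,\quad y\ge x+1,\quad y\ge x-1,\quad y\ge2x,\quad y\ge x/2,\quad y\ge\min(x,z)$$
are all min-closed. Take $\eta=1$. Then $F(x)\le x$ can be expressed by polynomially many such constraints, with an auxiliary variable bounding each intermediate value from above. A maximum becomes a conjunction. To add $\pm2^j$, halve $j$ times, add $\pm1$, and double $j$ times.

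## 4. The approximation scheme: proof of Theorem B

Rewards now lie in $[0,1]$. We delete the vertices that are unreachable from $v_0$.

### 4.1 Punishments

Following [1], a *requirement* is a map $\lambda:V\to\mathbb R$. A play is *$\lambda$-consistent* if it pays the owner of each vertex $v$ on it at least $\lambda(v)$.

A *$(\lambda,i,\alpha)$-punishment from $v$* is a strategy profile $\tau$ from $v$ with the following two properties. Here $\tau_{-i}$ denotes the strategies of the players other than $i$.

- After every history compatible with $\tau_{-i}$, the continuation is $\lambda$-consistent.
- Every play compatible with $\tau_{-i}$ pays player $i$ at most $\alpha$.

Let $\mathrm{Pun}_i(\lambda,\alpha)$ be the set of vertices from which such a punishment exists. This set can only shrink when $\lambda$ increases. After a history compatible with $\tau_{-i}$, the remaining profile is again a $(\lambda,i,\alpha)$-punishment.

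The next lemma is a version of the characterisation of SPEs in [1], which builds on [12]. We prove the form that we need.

**Lemma 5.**

1. *Let $\sigma$ be an $\varepsilon$-SPE. For $v\in V_i$, let $\lambda_\sigma(v)$ be the infimum of $\mu_i$ over the $\sigma$-plays from $v$. Then every $\sigma$-play is $\lambda_\sigma$-consistent, and $v\in\mathrm{Pun}_i(\lambda_\sigma,\alpha)$ whenever $\alpha>\lambda_\sigma(v)+\varepsilon$.*
2. *Suppose $v\in\mathrm{Pun}_i(\lambda,\lambda(v)+\varepsilon)$ for all $i$ and all $v\in V_i$. Then every $\lambda$-consistent play from $v_0$ is the outcome of an $\varepsilon$-SPE.*

*Proof.* (1) Consistency holds because suffixes of $\sigma$-plays are $\sigma$-plays. Choose a history ending in $v$ whose continuation pays $i$ less than $\alpha-\varepsilon$. The remaining profile is the required punishment.

(2) Fix a punishment $\tau^v$ for each $v$, as in the hypothesis. The players begin by following the given play. When a player $i$ deviates at a vertex $w$, they act as follows.

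- If they are following some $\tau^u$ with $u\in V_i$ and $\lambda(u)\le\lambda(w)$, they keep following it.
- Otherwise they start $\tau^w$, treating the deviation as its first move.

The history since the start of the current punishment is always compatible with the strategies of the players who are not being punished. So every continuation is $\lambda$-consistent.

Suppose that, after some history, only player $i$ deviates, and that he first does so at $w$. The continuation he abandons visits $w$, so it pays him at least $\lambda(w)$. From then on, the current punishment is always some $\tau^u$ with $u\in V_i$ and $\lambda(u)\le\lambda(w)$. Each further restart strictly decreases $\lambda(u)$, so there are finitely many restarts. The last punishment bounds his payoff by $\lambda(u)+\varepsilon\le\lambda(w)+\varepsilon$. ∎

### 4.2 Small sets of payoff vectors

Let $\gamma=1/\lceil4/\delta\rceil$. A *net* is a finite set $T\subseteq[0,1]^k$ such that every point of $\mathrm{conv}\{r(e):e\in E\}$ is within $\gamma$ of a point of $T$ in the maximum norm. We use two nets.

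- The *grid* is $\{0,\gamma,2\gamma,\dots,1\}^k$. It has at most $(6/\delta)^k$ points.
- The *sample net* consists of all averages of $s=\lceil\log_2(2k)\rceil/\gamma^2$ reward vectors, with repetitions allowed. It has at most $|E|^s$ points.

The second is a net by the sampling argument of Althöfer and of Lipton, Markakis and Mehta [13]. Write a point as a convex combination of reward vectors, and draw $s$ independent samples from this combination. By Hoeffding's inequality, the probability that their average is off by more than $\gamma$ in some coordinate is at most $2k\,e^{-2s\gamma^2}<1$.

Given a requirement $\lambda$ and $t\in[0,1]^k$, let
$$W_t=\bigcup_j\{v\in V_j:\lambda(v)\le t_j+\gamma\}.$$
A play *has type $t$* if it stays in $W_t$ and its payoff is at least $t-\gamma$. Such a play is $(\lambda-2\gamma)$-consistent.

### 4.3 Testing for punishments

The concrete negotiation game of [1] remembers the set of vertices visited since the last deviation. We remember only a point of the net.

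**Lemma 6.** *Given a net $T$, a player $i$, and rational $\lambda$ and $\alpha$, one can compute a set $\mathrm{Test}_i(\lambda,\alpha)$ with*
$$\mathrm{Pun}_i(\lambda,\alpha)\subseteq\mathrm{Test}_i(\lambda,\alpha)\subseteq\mathrm{Pun}_i(\lambda-2\gamma,\alpha+\gamma).$$
*The time is polynomial in $1/\gamma$ and the size of the data, including $T$.*

*Proof.* Let $\tilde r(e)=\gamma\lfloor r_i(e)/\gamma\rfloor$. For a set $X$ of pairs $(v,t)$ with $t\in T$ and $v\in W_t$, write
$$X_t=\{v:(v,t)\in X\},\qquad U(X)=\bigcup_tX_t.$$
Consider two conditions on a pair $(v,t)\in X$.

**(C1)** If $v\in V_i$, then every successor of $v$ lies in $U(X)$.

**(C2)** Some play from $v$ stays in $X_t$, has payoff at least $t-\gamma$, and pays $i$ at most $\alpha$.

When every pair satisfies both conditions, define a zero-sum game $\mathcal A(X)$. A round from $(v,t)$ has three moves.

1. Min proposes a successor $w\in X_t$ of $v$.
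2. Max chooses a successor $w'$ of $v$. If $v\notin V_i$, he must choose $w'=w$.
3. Min chooses $t'$ with $(w',t')\in X$. If $w'=w$, she must choose $t'=t$.

The round has weight $\tilde r(vw')$, and the next round starts from $(w',t')$. By (C1) and (C2), a move is always available. The payoff is the mean weight per round. After scaling, this is a mean-payoff game with integer weights at most $3/\gamma$. The third condition is:

**(C3)** The value of $(v,t)$ in $\mathcal A(X)$ is at most $\alpha$.

*The algorithm.* Start with all pairs $(v,t)$ such that $v\in W_t$. If some pair violates (C1) or (C2), delete it. Otherwise, if some pair violates (C3), delete it. Repeat until no pair can be deleted, and return $U(X)$. There are at most $|V||T|$ deletions, so the time bound follows from (F2) and (F3).

*First inclusion.* For a play $\rho$, let $G_\rho$ be the subgraph induced by the vertices it visits infinitely often. This subgraph is strongly connected. Say that $\rho$ *fits* $t$ if $\rho$ stays in $W_t$ and $G_\rho$ contains a play that has payoff at least $t-\gamma$ and pays $i$ at most $\alpha$. If $\rho$ fits $t$, so do its suffixes.

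Every $\lambda$-consistent play $\rho$ with $\mu_i(\rho)\le\alpha$ fits some $t\in T$. Indeed, (F1) gives a convex combination $z$ of cycle means of $G_\rho$ with $z\ge\mu(\rho)$ and $z_i=\mu_i(\rho)$. By (F1) again, $z$ is the payoff of a play in $G_\rho$. Choose $t\in T$ within $\gamma$ of $z$. Then $z\ge t-\gamma$, and each $v\in V_j$ on $\rho$ satisfies
$$\lambda(v)\le\mu_j(\rho)\le z_j\le t_j+\gamma.$$

Let $X^*$ be the set of pairs $(v,t)$ such that the outcome of some $(\lambda,i,\alpha)$-punishment from $v$ fits $t$. By the previous paragraph, $U(X^*)=\mathrm{Pun}_i(\lambda,\alpha)$.

Initially $X^*\subseteq X$. We show that, while this holds, no pair of $X^*$ is deleted. Let $\tau$ witness $(v,t)\in X^*$, and let $\rho$ be its outcome.

- (C1): If $v\in V_i$, every history $vw$ is compatible with $\tau_{-i}$. So a punishment exists from $w$, and $w\in U(X^*)$.
- (C2): Every suffix of $\rho$ fits $t$ and is the outcome of a punishment. So $\rho$ stays in $X_t^*$. Follow $\rho$ until the starting vertex of the play in the definition of fitting, and then follow that play.
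- (C3): Min proposes the moves of $\tau$. Whenever Max chooses a different move, she picks some $t'$ that the new continuation fits. All pairs visited lie in $X^*$. The resulting play of the original game is compatible with $\tau_{-i}$. Since $\tilde r\le r_i$, the lower limit of its average weight is at most $\alpha$. By (F3), the value is at most $\alpha$.

*Second inclusion.* Let $X$ be the final set. From any pair in $X$, we define a profile $\tau$ that maintains a current pair in $X$. It runs through phases $\mathrm A_1,\mathrm B_1,\mathrm A_2,\mathrm B_2,\dots$, using the idea of temporary punishment from [1].

- In phase $\mathrm A_n$, it prescribes the proposals of an optimal strategy of Min in $\mathcal A(X)$. The move actually made is treated as Max's choice. The phase ends once the whole history has at least $n$ edges and $\tilde r$-average at most $\alpha+1/n$.
- In phase $\mathrm B_n$, it prescribes a play given by (C2) for the current pair, and keeps $t$ fixed. If player $i$ deviates to $w'$, it uses (C1) to choose $t'$ with $(w',t')\in X$, and starts phase $\mathrm A_{n+1}$.

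After a deviation by another player, $\tau$ is arbitrary.

By (C3) and (F3), every phase $\mathrm A_n$ ends, whatever player $i$ does. Take a history compatible with $\tau_{-i}$, with current pair $(v,t)$. Without further deviations, $t$ never changes and the players eventually follow a play from (C2). The continuation thus has type $t$, so it is $(\lambda-2\gamma)$-consistent.

Finally, take a play compatible with $\tau_{-i}$. If some phase $\mathrm B_n$ lasts forever, the play pays $i$ at most $\alpha$. Otherwise every phase $\mathrm A_n$ is completed. The lower limit of the $\tilde r$-average is then at most $\alpha$, so the play pays $i$ at most $\alpha+\gamma$. ∎

### 4.4 The main loop

Start with $\lambda=0$. While there are $i$ and $v\in V_i$ with
$$v\notin\mathrm{Test}_i\big(\lambda,\ \lambda(v)+\varepsilon+\gamma\big),$$
increase $\lambda(v)$ by $\gamma$. If some value exceeds $1$, stop and answer *no*. There are at most $|V|(1/\gamma+1)$ increases.

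**Lemma 7.** *If the loop answers no, there is no $\varepsilon$-SPE. Otherwise the final $\lambda$ has two properties:*

1. *every $\varepsilon$-SPE outcome is $\lambda$-consistent;*
2. *every $(\lambda-2\gamma)$-consistent play from $v_0$ is an $(\varepsilon+\delta)$-SPE outcome.*

*Proof.* Let $\sigma$ be an $\varepsilon$-SPE. We show that $\lambda\le\lambda_\sigma$ throughout. This holds initially.

Suppose $\lambda(v)$ is about to be increased, and put $\alpha=\lambda(v)+\varepsilon+\gamma$. By Lemma 6, $v\notin\mathrm{Pun}_i(\lambda,\alpha)$, and hence $v\notin\mathrm{Pun}_i(\lambda_\sigma,\alpha)$. Lemma 5(1) gives $\alpha\le\lambda_\sigma(v)+\varepsilon$, that is, $\lambda(v)+\gamma\le\lambda_\sigma(v)$. So the inequality is preserved. Since $\lambda_\sigma\le1$, this proves the first claim and property 1.

At the end, put $\lambda'=\lambda-2\gamma$. By Lemma 6, every $v\in V_i$ lies in
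$$\mathrm{Pun}_i\big(\lambda',\ \lambda'(v)+\varepsilon+4\gamma\big).$$
Since $4\gamma\le\delta$, property 2 follows from Lemma 5(2). ∎

### 4.5 The thresholds

Let $T'$ be the set of coordinatewise minima of $\nu$ points of $T$, with repetitions allowed. Answer *yes* if and only if, for some $t\in T'$, there is a play from $v_0$ of type $t$ with payoff in $[x,y]$. This can be checked by (F2).

By Lemma 7(2), any such play is an $(\varepsilon+\delta)$-SPE outcome.

Conversely, let $\rho$ be an $\varepsilon$-SPE outcome with payoff in $[x,y]$. Let $J$ be a set of $\nu$ players containing every $j$ with $y_j<1$. For each $j\in J$, (F1) gives a convex combination $z^j$ of cycle means of $G_\rho$ with $z^j\ge\mu(\rho)$ and $z^j_j=\mu_j(\rho)$. Choose $t^j\in T$ within $\gamma$ of $z^j$, and put
$$z=\min_{j\in J}z^j,\qquad t=\min_{j\in J}t^j\in T'.$$
Then $z\ge\mu(\rho)$, $z\in[x,y]$ and $\|z-t\|_\infty\le\gamma$.

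By Lemma 7(1), $\rho$ is $\lambda$-consistent, so it stays in $W_t$. By (F1), $z$ is the payoff of a play in $G_\rho$. A suitable prefix of $\rho$ followed by this play has type $t$ and payoff $z$. So the algorithm answers *yes*.

The running time is polynomial in $L$, $1/\gamma$ and the cost of listing $T'$. For the grid, $T'=T$. For the sample net, we list $|E|^{s\nu}$ tuples of edges. These give the two bounds of Theorem B. ∎

## 5. Lower bounds for approximation: proof of Theorem C

### 5.1 A common construction

We adapt the clause gadget of [1, 14]. Let $\Phi$ be a 3-CNF formula with $n$ variables and distinct nonempty clauses $C_1,\dots,C_m$. Partition the variables into blocks. A *label* is a pair $(b,a)$, where $b$ is a block and $a$ is an assignment to its variables.

The players are player 1, player 2, one player for each label, and possibly some observers. Player 1 and the observers own no vertices.

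- At the vertex $C_j$, player 2 chooses a label $\ell$ that makes some literal of $C_j$ true, and moves to $(C_j,\ell)$.
- At $(C_j,\ell)$, player $\ell$ either continues to $C_{j+1}$ or quits to a sink.
- The sink pays $1/2$ to player 2 and $1$ to everyone else.
- The vertex $C_{m+1}$ is the entrance of a *pool*, a subgraph owned by player 2 that cannot be left. All its edges pay $1$ to players 1 and 2.

The initial vertex is $C_1$. Edges outside the sink and the pool have reward $0$. The two parts of Theorem C use different pools.

**Lemma 8.**

1. *Suppose $(a_b)_b$ satisfies $\Phi$, and some play $\pi$ from the pool entrance pays $1$ to every label $(b,a_b)$. Then some SPE has payoff $\mu(\pi)$.*
2. *Suppose the outcome of a $\delta$-SPE enters the pool, and in each block at most one label receives $1-\delta$ or more. Then $\Phi$ is satisfiable.*

*Proof.* (1) Player 2 chooses only labels $(b,a_b)$ and follows $\pi$ in the pool. These labels always continue, and all other labels always quit. Whenever a player has to move, the continuation pays him $1$, the maximum. So the profile is an SPE.

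(2) Each label visited by the outcome could quit and get $1$, so it receives at least $1-\delta$. Hence at most one label from each block is visited. Together, these labels satisfy all clauses. ∎

### 5.2 Proof of Theorem C.1

Fix a prime $p$ with $1+1/p<2(1-\delta)$. Pad the formula so that $n=s^2$, and use $s$ blocks of $s$ variables. Blocks of size $\sqrt n$ are the usual source of quasi-polynomial lower bounds [15, 16]. Here a linear hash gives the constant gap directly, without a PCP theorem.

Regard block assignments as vectors in $\{0,1\}^s\subseteq\mathbb F_p^s$. The pool has a vertex for each $h\in\mathbb F_p^s$. These vertices are arranged in a cyclic order, and one of them is the entrance.

At $h$, player 2 chooses $c\in\mathbb F_p^s$ and moves to a vertex $(h,c)$. From there the play goes to the next $h$. Both edges pay label $(b,a)$ the reward $1$ if $h\cdot a=c_b$, and $0$ otherwise.

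Suppose $(a_b)_b$ satisfies $\Phi$. Choosing $c_b=h\cdot a_b$ for all $b$ pays $1$ to every label $(b,a_b)$. By Lemma 8(1), some SPE gives player 2 payoff $1$.

Conversely, two distinct labels $(b,a)$ and $(b,a')$ can both be paid at $h$ only if $h\cdot(a-a')=0$. This holds for a fraction $1/p$ of the vectors $h$. Every play in the pool runs through all $h$ cyclically, so
$$\mu_{(b,a)}+\mu_{(b,a')}\le1+1/p<2(1-\delta).$$
If a $\delta$-SPE gives player 2 at least $1-\delta>1/2$, its outcome enters the pool. By Lemma 8(2), $\Phi$ is then satisfiable.

Every play gives player 1 payoff $1$ and player 2 at least $1/2$. So Lemma 1 applies with $\kappa=1/2$. The resulting game has an SPE if $\Phi$ is satisfiable, and has no $\delta$-SPE otherwise.

The game has $s2^s+2$ players and $O(p^{2s}+ms2^s)$ edges, where $m=O(n^3)$. It has size $L=2^{O(\sqrt n)}$ and can be built in time $2^{O(\sqrt n)}$. An $L^{o(\log L)}$ algorithm would therefore solve 3-SAT in time $2^{o(n)}$. ∎

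The range $\delta<1/2$ cannot be extended. Every turn-based win/lose game with Borel objectives has an SPE [17]. Applied to the objectives $\mu_i\ge1/2$, this gives a $\tfrac12$-SPE in every mean-payoff game with rewards in $[0,1]$.

### 5.3 Proof of Theorem C.2

Use blocks of one variable, and add an observer $o_b$ for each block. The pool is the complete directed graph, with loops, on the $2n$ labels; any vertex serves as the entrance. A pool edge entering $(b,a)$ pays $0$ to the label $(b,a)$ and to $o_b$, and pays $1$ to everyone else. The thresholds require every observer to receive $0$ and impose no other condition.

Suppose $(a_b)_b$ satisfies $\Phi$. Let $\pi$ visit the vertices $(b,1-a_b)$ in cyclic order. Its $j$-th stay is long enough to make up at least a fraction $1-1/j$ of the history so far. Then every observer receives $0$ and every label $(b,a_b)$ receives $1$. By Lemma 8(1), some SPE meets the thresholds.

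Conversely, suppose a $\delta$-SPE meets the thresholds. Its outcome enters the pool, because the sink pays the observers $1$. Every pool edge satisfies $r_{(b,0)}+r_{(b,1)}=1+r_{o_b}$. Since lower limits are superadditive,
$$\mu_{(b,0)}+\mu_{(b,1)}\le1+\mu_{o_b}=1<2(1-\delta).$$
By Lemma 8(2), $\Phi$ is satisfiable.

The game has polynomial size and $k=3n+2$ players. This proves both claims. ∎

## References

1. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *Logical Methods in Computer Science* 19(4), 2023. arXiv:2203.08546.
2. L. Brice, J.-F. Raskin, M. van den Bogaard. The complexity of SPEs in mean-payoff games. ICALP 2022. arXiv:2202.08499.
3. L. Brice, J.-F. Raskin, M. van den Bogaard. Rational verification for Nash and subgame-perfect equilibria in graph games. MFCS 2023. arXiv:2301.12913.
4. L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis. arXiv:2605.19954.
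5. L. Brice. The weak negotiation function. arXiv:2611.34442, 2026.
6. M. Ummels, D. Wojtczak. The complexity of Nash equilibria in limit-average games. CONCUR 2011. arXiv:1109.6220.
7. K. Chatterjee, L. Doyen, H. Edelsbrunner, T. A. Henzinger, P. Rannou. Mean-payoff automaton expressions. CONCUR 2010.
8. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8, 1979.
9. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theoretical Computer Science* 158, 1996.
10. E. Solan, N. Vieille. Deterministic multi-player Dynkin games. *Journal of Mathematical Economics* 39, 2003.
11. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56, 1988.
12. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Mathematics of Operations Research* 42, 2017.
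13. I. Althöfer. On sparse approximations to randomized strategies and convex combinations. *Linear Algebra and its Applications* 199, 1994. Also R. Lipton, E. Markakis, A. Mehta. Playing large games using simple strategies. EC 2003.
14. M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. FoSSaCS 2008.
15. S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.
16. M. Braverman, Y. K. Ko, O. Weinstein. Approximating the best Nash equilibrium in $n^{o(\log n)}$-time breaks the Exponential Time Hypothesis. SODA 2015.
17. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
18. M. Bodirsky, M. Mamino. Tropically convex constraint satisfaction. arXiv:1506.04184.
19. M. Bodirsky, M. Mamino. A polynomial-time algorithm for median-closed semilinear constraints. arXiv:1808.10068.
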